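\documentclass{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}
\usepackage[colorlinks]{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rec}[Thm]{Recollection}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Que}[Thm]{Question}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\cA}{\mathscr A}
\newcommand{\cB}{\mathscr B}
\newcommand{\cC}{\mathscr C}
\newcommand{\cE}{\mathscr E}
\newcommand{\cL}{\mathscr L}
\newcommand{\cP}{\mathscr P}
\newcommand{\cS}{\mathscr S}
\newcommand{\cT}{\mathscr T}
\newcommand{\unit}{\mathbf 1}
\newcommand{\fp}{\mathrm{fp}}
\newcommand{\ihom}{\mathsf{hom}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Supp}{Supp}
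\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{Atomic rings and descent for stratification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the descent theorem for stratification of Barthel,
Heard, Sanders and Zou. Call a weak ring \emph{atomic} if it lies in the
localizing ideal generated by any object that it does not annihilate. We show
that a rigidly-compactly generated tensor-triangulated category is
homologically stratified exactly when it is generated by atomic rings. Right
adjoints of geometric functors preserve atomic rings, and descent follows.
The argument uses neither cosupport, nor the tensor product formula, nor the
functoriality of the homological spectrum.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

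To stratify a big tensor-triangulated category $\cT$ is to classify its
localizing ideals by the subsets of a spectrum. The model is Neeman's theorem
on the derived category of a noetherian ring \cite{Nee92}, which was developed
into a general method in \cite{HPS97,BIK11}. Two versions concern us here. The
category is \emph{tt-stratified} \cite{BHS23a} if its Balmer spectrum
$\Spc(\cT^c)$ is weakly noetherian and the Balmer--Favi support is a bijection
from localizing ideals to subsets of $\Spc(\cT^c)$. It is \emph{h-stratified}
\cite{BHSZ26} if the homological support is a bijection from localizing ideals
to subsets of the homological spectrum $\Spc^h(\cT^c)$.

The two spectra are related by a surjection
$\pi\colon\Spc^h(\cT^c)\to\Spc(\cT^c)$. One says that $\cT$ satisfies the
\emph{Nerves of Steel conjecture} if $\pi$ is bijective. This is now known to
fail in general \cite{BHR26}.

Stratification is usually established by descent from simpler categories.
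Barthel, Heard, Sanders and Zou determined when this is possible:

\begin{thmx}[{\cite[Theorem A]{BHSZ26}}]\label{thmx:main}
Let $(f_i^*\colon\cT\to\cS_i)_{i\in I}$ be a jointly conservative family of
geometric functors with tt-stratified targets. Assume that $\Spc(\cT^c)$ is
weakly noetherian and that $\cT$ satisfies the Nerves of Steel conjecture.
The following are equivalent:
\begin{enumerate}
\item $\cT$ is tt-stratified;
\item $\cT$ is h-stratified;
\item the images of the right adjoints $(f_i)_*$ generate $\cT$.
\end{enumerate}
\end{thmx}

The purpose of this paper is to give a simpler proof of this theorem, starting
from the definitions of the two spectra and their supports.

\subsection*{Main results}

Write $\gen{t}$ for the localizing ideal generated by an object $t$. We call a
weak ring $A$ an \emph{atomic ring} if, for every $t\in\cT$,
\[
   t\otimes A=0\qquad\text{or}\qquad A\in\gen{t}.
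\]
Our new ingredient is a description of h-stratification that mentions neither
a spectrum nor a support.

\begin{thmx}[Theorem~\ref{thm:criterion}]\label{thmx:criterion}
A rigidly-compactly generated tt-category is h-stratified if and only if it is
generated, as a localizing ideal, by atomic rings.
\end{thmx}

The projection formula shows that the right adjoint of a geometric functor
sends atomic rings to atomic rings. Pushing generators forward therefore gives
the general descent theorem \cite[Theorem D]{BHSZ26}:

\begin{thmx}[Theorem~\ref{thm:descent}]\label{thmx:descent}
Let $(f_i^*\colon\cT\to\cS_i)_{i\in I}$ be geometric functors with
h-stratified targets. If the images of the $(f_i)_*$ generate $\cT$, then
$\cT$ is h-stratified.
\end{thmx}

The comparison theorem \cite[Theorem E]{BHSZ26} reduces to the
two-out-of-three property of bijections:

\begin{thmx}[Theorem~\ref{thm:comparison}]\label{thmx:comparison}
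Assume that $\Spc(\cT^c)$ is weakly noetherian. Then $\cT$ is tt-stratified if
and only if it is h-stratified and $\pi$ is bijective.
\end{thmx}

\subsection*{Relation to earlier work}

Two proofs of Theorem~\ref{thmx:descent} are given in \cite{BHSZ26}. Both
compare supports in $\cT$ and in $\cS_i$ through base change formulas. These
rest on a theory of homological cosupport, on the second right adjoint
$f_i^!$, and on Balmer's description of the residue objects under base change
\cite[Lemma 5.6]{Bal20b}. The proof of Theorem~\ref{thmx:main} given there also
draws on Balmer's tensor product formula and image theorem
\cite[Theorems 4.5 and 5.12]{Bal20b}, on the surjectivity criterion of
\cite{BCHS24}, and on the comparison theorem \cite[Theorem 4.7]{BHS23b}. We use
none of these, and we never consider the map that a geometric functor induces
on either spectrum. What we import is the construction of the two supports and
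the surjectivity of $\pi$ (Recollections~\ref{rec:modules}
and~\ref{rec:balmer-favi}), together with the standard properties of $f_*$.

G\'omez \cite{Gom25} has a direct proof of descent for tt-stratification when
the family is jointly injective on Balmer spectra. Other characterizations of
h-stratification, in terms of Bousfield classes, appear in \cite{BCHSZ26}.

Several ideas below have precedents. The dichotomy that defines an atomic ring
is the property of residue fields on which Neeman's argument \cite{Nee92}
turns; see also the field objects of \cite{HPS97}. The closest precursor of
Lemma~\ref{lem:push}(b) is \cite[Proposition 4.5]{BHSZ26}, which treats the
unit of a tt-field when $\cT$ has no nonzero tensor-nilpotent objects. The
inclusion $f_*\gen{f^*t}\subseteq\gen{t}$ used in that lemma is standard; see
\cite{BCHS23,Gom25}. The facts in Section~\ref{sec:primes} are due in substance
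to Balmer, Krause and Stevenson \cite{BKS19} and to Balmer \cite{Bal20b}. In
particular, Proposition~\ref{prop:point} adapts the argument of
\cite[Proposition 3.5]{Bal20b}. Lemma~\ref{lem:supp-E} is
\cite[Lemma 3.7]{BHS23b}. We prove all of these, so that the whole argument is
in view.

\subsection*{Outline of the document}

Section~\ref{sec:primes} attaches a homological prime to every nonzero weak
ring. From this we deduce Theorem~\ref{thmx:criterion} in
Section~\ref{sec:atomic}. Descent and its converse are proved in
Section~\ref{sec:descent}. Section~\ref{sec:comparison} compares the two kinds
of stratification and completes the proof of Theorem~\ref{thmx:main}.
Section~\ref{sec:question} records a question.

\subsection*{Notation and conventions}

The letters $\cT$, $\cS$ and $\cS_i$ denote rigidly-compactly generated
tensor-triangulated (tt-) categories.
\begin{itemize}
\item A geometric functor $f^*\colon\cT\to\cS$ is an exact,
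coproduct-preserving, symmetric monoidal functor. Its right adjoint $f_*$ is
exact, lax monoidal and coproduct-preserving, and satisfies the projection
formula $t\otimes f_*s\simeq f_*(f^*t\otimes s)$; see
\cite[Theorem 1.3]{BDS16}.
\item We write $\gen{\cE}$ for the localizing ideal generated by a collection
of objects $\cE$. It is closed under retracts, and it is generated as a
localizing subcategory by the objects $s\otimes e$ with $s$ arbitrary and
$e\in\cE$. Hence, for an exact coproduct-preserving functor $G$ and a
localizing subcategory $\cL$ of its target,
\begin{equation}\label{eq:test}\tag{$*$}
  G(s\otimes e)\in\cL\text{ for all $s$ and all $e\in\cE$}
  \quad\Longrightarrow\quad G\gen{\cE}\subseteq\cL.
\end{equation}
\item The support of a localizing ideal is the union of the supports of its
objects.
\end{itemize}

\section{Weak rings and homological primes}\label{sec:primes}

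\begin{Def}
Let $A\in\cT$ be equipped with a map $\eta\colon\unit\to A$. An object $m$ is a
\emph{weak $A$-module} if $m\otimes\eta\colon m\to m\otimes A$ is a split
monomorphism. Equivalently, $m\otimes\xi=0$, where $\xi\colon F\to\unit$ is the
fiber of $\eta$. Following \cite{Bal20b}, we call $A$ a \emph{weak ring} if it
is a weak module over itself.
\end{Def}

\begin{Rem}\label{rem:modules}
A weak $A$-module $m$ is a retract of $m\otimes A$. Thus $m\in\gen{A}$, and
$m\otimes A\neq0$ unless $m=0$. If $A$ is a weak ring, then $s\otimes A$ is a
weak $A$-module for every object $s$.
\end{Rem}

\begin{Rec}\label{rec:modules}
We recall the definition of homological support from \cite[\S\S2--3]{Bal20b}.
Let $\cA$ be the Grothendieck category of additive functors
$(\cT^c)^{\mathrm{op}}\to\mathrm{Ab}$, with the Day convolution product. The
restricted Yoneda functor $t\mapsto\hat t$ from $\cT$ to $\cA$ is a
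conservative homological tensor functor, and each $\hat t\otimes-$ is exact.
The finitely presented objects form an essentially small abelian subcategory
$\cA^{\fp}$. They are the images $\im(\hat u)$ of the morphisms $u$ of $\cT^c$.

The points of $\Spc^h(\cT^c)$, called \emph{homological primes}, are the
maximal proper Serre $\otimes$-ideals $\cB$ of $\cA^{\fp}$. Fix one, and let
$Q\colon\cA\to\bar\cA$ be the quotient by the localizing subcategory that it
generates. This is an exact coproduct-preserving tensor functor, and
$\ker(Q)\cap\cA^{\fp}=\cB$. Write $\bar t=Q(\hat t)$, and likewise for
morphisms. The injective hull of $\bar\unit$ lifts to a map
$\eta_\cB\colon\unit\to E_\cB$ in $\cT$ such that
\begin{equation}\label{eq:represent}\tag{$**$}
  \Hom_\cT(t,E_\cB)\xrightarrow{\ \sim\ }\Hom_{\bar\cA}(\bar t,\bar E_\cB)
  \qquad\text{for all }t\in\cT;
\end{equation}
see \cite[Proposition 2.9(d) and Construction 2.11]{Bal20b}. The homological
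support is
\[
  \Supp^h(t)=\{\cB\in\Spc^h(\cT^c)\mid \ihom(t,E_\cB)\neq0\}.
\]
\end{Rec}

\begin{Def}
The \emph{annihilator} of $t\in\cT$ is
$\Ann(t)=\{M\in\cA^{\fp}\mid M\otimes\hat t=0\}$.
\end{Def}

\begin{Rem}\label{rem:ann}
Since $\hat t\otimes-$ is exact, $\Ann(t)$ is a Serre $\otimes$-ideal. It is
proper if and only if $t\neq0$. For a morphism $u$ of $\cT^c$, exactness of
$\hat t\otimes-$ and of $Q$ gives
\[
  u\otimes t=0\ \Longrightarrow\ \im(\hat u)\in\Ann(t)
  \qquad\text{and}\qquad
  \im(\hat u)\in\cB\iff\bar u=0.
\]
\end{Rem}

\begin{Lem}\label{lem:E}
Let $\cB$ be a homological prime.
\begin{enumerate}
\item If $u\colon t\to y$ has compact target and $\bar u=0$, then
$u\otimes E_\cB=0$.
\item $E_\cB$ is a nonzero weak ring, and $\Ann(E_\cB)=\cB$.
\item If $t\otimes E_\cB\neq0$, then $\Ann(t)\subseteq\cB$.
\item If $\cC\neq\cB$ is another homological prime, then
$E_\cC\otimes E_\cB=0$ and $\ihom(E_\cC,E_\cB)=0$.
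\end{enumerate}
\end{Lem}

\begin{proof}
(a): Under duality, $u\otimes E_\cB$ corresponds to the composite
\[
  y^\vee\otimes t\otimes E_\cB\xrightarrow{1\otimes u\otimes 1}
  y^\vee\otimes y\otimes E_\cB\xrightarrow{\mathrm{ev}\otimes 1}E_\cB.
\]
This vanishes in $\bar\cA$, so it is zero by \eqref{eq:represent}.

(b): The map $\bar\eta_\cB$ is a monomorphism with nonzero source. Hence
$E_\cB\neq0$, and the fiber $\xi$ of $\eta_\cB$ satisfies $\bar\xi=0$. By (a),
$E_\cB$ is a weak ring. Part (a) and Remark~\ref{rem:ann} also give
$\cB\subseteq\Ann(E_\cB)$, and equality holds by maximality.

(c): The proper ideal $\Ann(t\otimes E_\cB)$ contains $\cB$, so it equals
$\cB$. It also contains $\Ann(t)$.

(d): We have $\Ann(E_\cC)=\cC\not\subseteq\cB$, so $E_\cC\otimes E_\cB=0$ by
(c). For any $s\in\cT$ and any $v\colon s\otimes E_\cC\to E_\cB$, the composite
of $v$ with the split monomorphism $E_\cB\otimes\eta_\cB$ factors through
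$s\otimes E_\cC\otimes E_\cB=0$. Thus $v=0$, and so $\ihom(E_\cC,E_\cB)=0$.
\end{proof}

\begin{Prop}\label{prop:point}
For every nonzero weak ring $A$, there is a homological prime $\cB$ such that
$E_\cB$ is a weak $A$-module.
\end{Prop}

\begin{proof}
By Zorn's lemma, the proper ideal $\Ann(A)$ is contained in a homological prime
$\cB$. Let $\xi\colon F\to\unit$ be the fiber of $\unit\to A$, so that
$\xi\otimes A=0$. For every map $v\colon c\to F$ with $c$ compact, we have
$(\xi v)\otimes A=0$, and hence $\bar\xi\bar v=0$ by Remark~\ref{rem:ann}. The
maps $\hat v$ are jointly epimorphic by Yoneda's lemma, so the maps $\bar v$
are too. Therefore $\bar\xi=0$, and Lemma~\ref{lem:E}(a) gives
$\xi\otimes E_\cB=0$.
\end{proof}

\section{Homological stratification via atomic rings}\label{sec:atomic}

\begin{Def}
A weak ring $A\in\cT$ is an \emph{atomic ring} if $t\otimes A\neq0$ implies
$A\in\gen{t}$ for all $t\in\cT$.
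\end{Def}

\begin{Rem}\label{rem:section}
For $U\subseteq\Spc^h(\cT^c)$, put $\sigma(U)=\gen{E_\cB\mid\cB\in U}$. The
kernel of $\ihom(-,E_\cB)$ is a localizing ideal. It does not contain $E_\cB$,
and by Lemma~\ref{lem:E}(d) it contains $E_\cC$ for every $\cC\neq\cB$.
Therefore
\[
   \Supp^h(\sigma(U))=U.
\]
In particular, $\sigma$ is always injective, and $\cT$ is h-stratified if and
only if every localizing ideal is of the form $\sigma(U)$.
\end{Rem}

\begin{Thm}\label{thm:criterion}
The following are equivalent:
\begin{enumerate}
\item $\cT$ is h-stratified;
\item the $E_\cB$ are atomic rings and generate $\cT$ as a localizing ideal;
\item some collection of atomic rings generates $\cT$ as a localizing ideal.
\end{enumerate}
\end{Thm}

\begin{proof}
$(a)\Rightarrow(b)$: The ideal $\cT$ is of the form $\sigma(U)$, so the $E_\cB$
generate. Given $t\in\cT$, write $\gen{t}=\sigma(V)$. If $\cB\in V$, then
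$E_\cB\in\gen{t}$. If $\cB\notin V$, then $-\otimes E_\cB$ kills the generators
of $\sigma(V)$ by Lemma~\ref{lem:E}(d), so $t\otimes E_\cB=0$.

$(b)\Rightarrow(c)$: This is immediate.

$(c)\Rightarrow(a)$: Let $\cL$ be a localizing ideal, and put
$U=\{\cB\mid E_\cB\in\cL\}$. We show that every $t\in\cL$ lies in $\sigma(U)$.
By \eqref{eq:test} for the functor $t\otimes-$, it suffices to show that
$t\otimes A\in\sigma(U)$ for each atomic ring $A$. We may assume
$t\otimes A\neq0$, so that $0\neq A\in\gen{t}\subseteq\cL$. By
Proposition~\ref{prop:point}, some $E_\cB$ is a weak $A$-module.
Remark~\ref{rem:modules} then gives
\[
   E_\cB\in\gen{A}\subseteq\cL\qquad\text{and}\qquad E_\cB\otimes A\neq0.
\]
The first statement says that $\cB\in U$. The second implies
$A\in\gen{E_\cB}$, because $A$ is atomic. Hence $A$ lies in $\sigma(U)$, and so
does $t\otimes A$.
\end{proof}

\section{Base change and descent}\label{sec:descent}

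\begin{Lem}\label{lem:push}
Let $f^*\colon\cT\to\cS$ be a geometric functor and let
$\eta\colon\unit\to A$ be a weak ring in $\cS$. Equip $f_*A$ with the map
$\eta'\colon\unit\to f_*\unit\to f_*A$.
\begin{enumerate}
\item If $m$ is a weak $A$-module, then $f_*m$ is a weak $f_*A$-module. In
particular, $f_*A$ is a weak ring.
\item If $A$ is atomic, then so is $f_*A$.
\end{enumerate}
\end{Lem}

\begin{proof}
(a): By naturality and unitality of the lax monoidal structure, the composite
\[
  f_*m\xrightarrow{1\otimes\eta'}f_*m\otimes f_*A\longrightarrow f_*(m\otimes A)
\]
is $f_*(m\otimes\eta)$. This is a split monomorphism, hence so is the first
map.

(b): Suppose that $t\otimes f_*A\simeq f_*(f^*t\otimes A)$ is nonzero. Then
$f^*t\otimes A\neq0$, so $A\in\gen{f^*t}$. For every $s\in\cS$ we have
$f_*(s\otimes f^*t)\simeq f_*s\otimes t\in\gen{t}$. Hence $f_*A\in\gen{t}$ by
\eqref{eq:test}.
\end{proof}

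\begin{Rem}
If a weak ring generates a minimal localizing ideal, then it is atomic.
Minimality itself is not preserved by $f_*$. For example, the unit of
$\mathrm D(\mathbb F_p)$ generates a minimal ideal, while its image
$H\mathbb F_p$ in spectra does not \cite[Example 4.13]{BHSZ26}. This is the
reason for working with the weaker condition.
\end{Rem}

\begin{Def}
Following \cite{BHSZ26}, a family of geometric functors
$(f_i^*\colon\cT\to\cS_i)_{i\in I}$ is \emph{weakly descendable} if
$\cT=\gen{(f_i)_*\unit\mid i\in I}$.
\end{Def}

\begin{Rem}\label{rem:generate}
Every object $(f_i)_*s$ is a weak $(f_i)_*\unit$-module, so it lies in
$\gen{(f_i)_*\unit}$. By the projection formula, these objects generate an
ideal as a localizing subcategory. Thus a family is weakly descendable exactly
when the images of the $(f_i)_*$ generate $\cT$, and it does not matter whether
they do so as a localizing ideal or as a localizing subcategory.
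\end{Rem}

\begin{Thm}\label{thm:descent}
If $(f_i^*\colon\cT\to\cS_i)_{i\in I}$ is weakly descendable and every $\cS_i$
is h-stratified, then $\cT$ is h-stratified.
\end{Thm}

\begin{proof}
Let $\cL$ be the localizing ideal generated by the atomic rings of $\cT$. Let
$A\in\cS_i$ be an atomic ring and let $s\in\cS_i$. By Lemma~\ref{lem:push},
$(f_i)_*(s\otimes A)$ is a weak module over the atomic ring $(f_i)_*A$, so it
lies in $\cL$. The atomic rings generate $\cS_i$ by
Theorem~\ref{thm:criterion}, so $(f_i)_*\unit\in\cL$ by \eqref{eq:test}. Hence
$\cL=\cT$, and Theorem~\ref{thm:criterion} shows that $\cT$ is h-stratified.
\end{proof}

\begin{Prop}\label{prop:converse}
If $\cT$ is h-stratified, then every jointly conservative family of geometric
functors $(f_i^*\colon\cT\to\cS_i)_{i\in I}$ is weakly descendable.
\end{Prop}

\begin{proof}
Given $\cB\in\Spc^h(\cT^c)$, choose $i$ with $f_i^*E_\cB\neq0$. The unit map
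\[
   E_\cB\longrightarrow(f_i)_*f_i^*E_\cB\simeq E_\cB\otimes(f_i)_*\unit
\]
is adjoint to the identity of $f_i^*E_\cB$, so its target is nonzero. By
Theorem~\ref{thm:criterion}, $E_\cB$ is atomic, and so
$E_\cB\in\gen{(f_i)_*\unit}$. By the same theorem, the $E_\cB$ generate $\cT$.
\end{proof}

\section{Comparison with tt-stratification}\label{sec:comparison}

\begin{Rec}\label{rec:balmer-favi}
A compact object $x$ has support
$\supp(x)=\{\cP\in\Spc(\cT^c)\mid x\notin\cP\}$, and the Thomason subsets of
$\Spc(\cT^c)$ are the unions of such supports \cite{Bal05}. For a Thomason
subset $Y$, let $\cT^c_Y$ consist of the compact objects with support in $Y$.
By \cite{BF11} there is an exact triangle
\[
   e_Y\to\unit\to f_Y\to\Sigma e_Y
   \qquad\text{with }e_Y\in\gen{\cT^c_Y}\text{ and }\cT^c_Y\otimes f_Y=0.
\]
The spectrum is \emph{weakly noetherian} if each singleton $\{\cP\}$ is a
difference $Y\setminus Z$ of Thomason subsets. One then puts
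$g_\cP=e_Y\otimes f_Z$, which does not depend on the choice, and defines the
Balmer--Favi support by $\Supp(t)=\{\cP\mid g_\cP\otimes t\neq0\}$; see
\cite{BF11,BHS23a}. Finally, the comparison map is given by
$\pi(\cB)=\{x\in\cT^c\mid\hat x\in\cB\}$. It is surjective by
\cite[Corollary 3.9]{Bal20a}.
\end{Rec}

\begin{Lem}\label{lem:supp-E}
If $\Spc(\cT^c)$ is weakly noetherian, then $\Supp(E_\cB)=\{\pi(\cB)\}$ for
every homological prime $\cB$.
\end{Lem}

\begin{proof}
Let $Y$ be a Thomason subset. Suppose first that $\pi(\cB)\notin Y$. Then
$\hat x\in\cB=\Ann(E_\cB)$ for all $x\in\cT^c_Y$. Hence $e_Y\otimes E_\cB=0$
and $f_Y\otimes E_\cB\simeq E_\cB$.

Suppose instead that $\pi(\cB)\in Y$, and choose $x\in\cT^c_Y$ with
$\pi(\cB)\in\supp(x)$. Then $\hat x$ lies in $\Ann(f_Y)$ but not in $\cB$. By
Lemma~\ref{lem:E}(c), $f_Y\otimes E_\cB=0$, and so
$e_Y\otimes E_\cB\simeq E_\cB$.

Thus $e_Y\otimes f_Z\otimes E_\cB$ is isomorphic to $E_\cB$ if
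$\pi(\cB)\in Y\setminus Z$, and is zero otherwise.
\end{proof}

\begin{Thm}\label{thm:comparison}
Assume that $\Spc(\cT^c)$ is weakly noetherian. The following are equivalent:
\begin{enumerate}
\item $\cT$ is tt-stratified;
\item $\cT$ is h-stratified and $\pi$ is bijective.
\end{enumerate}
\end{Thm}

\begin{proof}
The kernel of each $g_\cP\otimes-$ is a localizing ideal. Hence
Lemma~\ref{lem:supp-E} shows that the composite
\[
  \{\text{subsets of }\Spc^h(\cT^c)\}\xrightarrow{\ \sigma\ }
  \{\text{localizing ideals}\}\xrightarrow{\ \Supp\ }
  \{\text{subsets of }\Spc(\cT^c)\}
\]
is $U\mapsto\pi(U)$. By Remark~\ref{rem:section}, $\sigma$ is injective, and it
is bijective exactly when $\cT$ is h-stratified.

$(a)\Rightarrow(b)$: If $\Supp$ is bijective, then the composite is injective,
so $\pi$ is injective and hence bijective. The composite is then bijective, and
therefore so is $\sigma$.

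$(b)\Rightarrow(a)$: If $\sigma$ and the composite are bijective, then so is
$\Supp$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmx:main}]
Theorem~\ref{thm:comparison} gives $(a)\Leftrightarrow(b)$, and it shows that
each $\cS_i$ is h-stratified. By Remark~\ref{rem:generate}, condition $(c)$
says that the family is weakly descendable. So $(c)\Rightarrow(b)$ is
Theorem~\ref{thm:descent}, and $(b)\Rightarrow(c)$ is
Proposition~\ref{prop:converse}.
\end{proof}

\section{An open question}\label{sec:question}

In the proof of $(c)\Rightarrow(a)$ in Theorem~\ref{thm:criterion}, the weak
ring structure serves only to produce a homological prime. We do not know
whether it can be dispensed with.

\begin{Que}
Suppose that $\cT$ is generated by objects $a$ such that $t\otimes a\neq0$
implies $a\in\gen{t}$ for all $t\in\cT$. Must $\cT$ be h-stratified?
\end{Que}

\end{document}
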